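\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\K}{\mathbf K}
\newcommand{\Mbl}{{\rm M}^{\rm bl}}
\newcommand{\Mnaive}{{\rm M}^{\rm naive}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Semi-stable models for unitary Shimura varieties]{A short proof of semi-stability for some unitary Shimura varieties over ramified primes}
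\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zachos showed that one blow-up of the splitting model gives a semi-stable model of a unitary Shimura variety of signature $(n-2,2)$, at an odd ramified prime where the level is the stabilizer of a self-dual lattice. We give a short proof. Linear algebra reduces the problem, at every point and for every $n$, to a pair of symmetric $2\times 2$ matrices. The blow-up is then computed on one chart, which has the single equation $adx=2\pi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
At a prime that ramifies in the imaginary quadratic field, the Rapoport--Zink model \cite{RZ} of a unitary Shimura variety is in general not even flat \cite{P}. Suppose that the level is the stabilizer of a self-dual lattice. In signature $(n-1,1)$, semi-stable models were found by Pappas \cite{P} and Kr\"amer \cite{Kr}. Kr\"amer's model is a splitting model in the sense of Pappas--Rapoport \cite{PR}. In signature $(n-2,2)$ the splitting model is no longer semi-stable, but Zachos \cite{Z} proved that it becomes so after one blow-up. The purpose of this paper is to give a simpler proof of his theorem.

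Since then, Bijakowski--Hernandez \cite{BH} have shown that the splitting model is flat, normal and Cohen--Macaulay in every signature. Yang--Zachos--Zhao \cite{YZZ1,YZZ2} have resolved many other local models of maximal parahoric level, but their results exclude ramified unitary groups. We know of no earlier proof of Zachos's theorem other than the original one.

\subsection{}\label{Notation}
Let $F_0$ be an imaginary quadratic field and let $(W,\phi)$ be a hermitian space over $F_0$ of dimension $n>3$ and signature $(n-2,2)$. Let $(G,X)$ be the Shimura datum of its group of unitary similitudes. Fix an odd prime $p$ that ramifies in $F_0$. Put $F=F_0\otimes\mathbb Q_p$ and $O=O_F$, and choose a uniformizer $\pi$ with $\bar\pi=-\pi$. Let $K\subset G(\mathbb Q_p)$ be the stabilizer of a self-dual lattice $\Lambda\subset W\otimes\mathbb Q_p$. (In \cite{Z} the form is split at $p$ and $\Lambda$ is the standard lattice.) Put $\K=K^pK$, where $K^p\subset G(\mathbb A_f^p)$ is a sufficiently small compact open subgroup.

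The splitting model $\A^{\rm spl}_\K$ is an $O$-scheme with generic fiber ${\rm Sh}_\K(G,X)_F$. It classifies abelian schemes with PEL structure, together with a suitable subbundle $\mathscr F_0$ of rank $2$ of the Hodge filtration $\mathscr F_1$; see \S\ref{Shimura}. Let $\A^{\rm bl}_\K$ be its blow-up along the closed subscheme of the special fiber on which the endomorphism $\pi$ kills $\mathscr F_1$. The local model of $\A^{\rm spl}_\K$ is the scheme $\M$ of \S\ref{Prelim}. There the center corresponds to a subscheme $\calZ\cong Gr(2,n)_{\mathbb F_p}$, the fiber over the worst point of the naive local model.

\subsection{}
We call an $O$-scheme of finite type \emph{semi-stable} if it is regular and flat over $O$, and its special fiber is a reduced divisor whose irreducible components are smooth and cross normally. We prove the following two theorems of \cite{Z}.

\begin{Theorem}\label{MainGlobal}
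The scheme $\A^{\rm bl}_\K$ is semi-stable, and its generic fiber is ${\rm Sh}_\K(G,X)_F$.
\end{Theorem}

\begin{Theorem}\label{MainLocal}
The blow-up $\Mbl$ of $\M$ along $\calZ$ is semi-stable.
\end{Theorem}

The idea is to remove the dependence on $n$ before blowing up. Let $\Sym_s$ be the affine space of symmetric $s\times s$ matrices over $O$, and set
\begin{equation}\label{defS}
\calS_s=\{(Z,N)\in\Sym_s\times\Sym_s \mid ZN=2\pi I_s\}.
\end{equation}
We construct smooth morphisms
\[
\M\longleftarrow\wti\U\longrightarrow\calS_2,
\]
the first one surjective, under which $\calZ$ corresponds to $\{Z=0\}$. The blow-up of $\calS_2$ along $\{Z=0\}$ is covered by three copies of $\Spec O[a,d,x,\beta]/(adx-2\pi)$, and Theorem \ref{MainLocal} follows.

This shortens both halves of the proof in \cite{Z}. First, to show that translates of one chart cover $\M$, \cite[\S3]{Z} uses Schubert cells in an affine flag variety, the reductive quotient of a parahoric group scheme, and the closure relations among orthogonal group orbits on a Grassmannian. We use only the standard open cover of a Lagrangian Grassmannian, for a well-chosen symplectic basis. Second, \cite[\S4]{Z} studies a candidate for the blow-up on two kinds of charts in $2n-1$ variables. On each it applies the Jacobian criterion to seven ideals and proves reducedness by intersecting ideals. A dimension argument then identifies the candidate with the blow-up. Here the only differential to compute is that of the Gram matrix map, and the blow-up comes out directly in semi-stable normal form. The proof of Theorem \ref{MainLocal} uses no result on local models. For Theorem \ref{MainGlobal} we also use, as \cite{Z} does, the Rapoport--Zink moduli scheme and its local model diagram.

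Several ingredients are due to others. The matrix equation in Proposition \ref{Chart}, which we derive afresh, is a framed form of the one found in \cite[\S3]{Z}, following \cite{Kr}. In \cite[\S2]{BH} the special fiber is described near its closed stratum by $Z=Z^\top$ and $(Y+Y^\top+X^\top X)Z=0$. So a pair of symmetric matrices is already present in both papers. The scheme $\calS_s$ is the singularity of Siegel moduli spaces studied by Chai--Norman \cite{CN}. Faltings \cite{Fa} resolved it for all $s$, and \S\ref{BlowUp} is an elementary treatment of the case $s=2$. Reducing to one blow-up chart by symmetry is a familiar device, used for instance in \cite{YZZ2}. The cover of the Lagrangian Grassmannian is classical \cite{Ar}. Our contribution is the elementary comparison of the whole of $\M$ with $\calS_s$ over $O$, and its use to compute the blow-up.

In \S\ref{Prelim} we define $\M$, and in \S\ref{Charts} we compare it with $\calS_s$; in these two sections the signature is arbitrary. We blow up $\calS_2$ in \S\ref{BlowUp}. Theorems \ref{MainLocal} and \ref{MainGlobal} are deduced in \S\ref{Resol} and \S\ref{Shimura}.

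\section{Preliminaries: the splitting local model}\label{Prelim}

Write $t$ for multiplication by $\pi$ on $\Lambda$. The $\mathbb Z_p$-bilinear form
\[
\langle v,w\rangle={\rm Tr}_{F/\mathbb Q_p}(\pi^{-1}\phi(v,w))
\]
on $\Lambda$ is alternating and perfect, and $\langle tv,w\rangle=-\langle v,tw\rangle$. Fix an $O$-basis $e_1,\dots,e_n$ of $\Lambda$ with all $\phi(e_i,e_j)\in\mathbb Z_p$. The standard basis of a split form has this property. So does an orthogonal basis, which always exists because $p$ is odd. Then
\begin{equation}\label{isotropic}
\langle e_i,e_j\rangle=\langle te_i,te_j\rangle=0\quad\text{for all } i,j.
\end{equation}
For a $\mathbb Z_p$-module $C$ and an $O$-algebra $R$, put $C_R=C\otimes_{\mathbb Z_p}R$. On $\Lambda_R$ we let $t$ act through $\Lambda$ and $\pi$ through $R$, so that $(t-\pi)(t+\pi)=0$.

Fix a signature $(r,s)$ with $r+s=n$ and $1\le s\le r$. The \emph{splitting local model} $\M$ is the projective $O$-scheme whose $R$-points are the pairs $(\F_0,\F_1)$ of direct summands of $\Lambda_R$, of ranks $s$ and $n$, such that
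\begin{enumerate}
\item $\F_1$ is Lagrangian, that is, $\langle\F_1,\F_1\rangle=0$;
\item $(t-\pi)\F_0=0$;
\item $(t+\pi)\F_1\subset\F_0$;
\item $\F_0\subset\F_1$.
\end{enumerate}
The \emph{naive local model} $\Mnaive$, taken over $O$, classifies the $t$-stable Lagrangians $\F_1$ on which $t$ has characteristic polynomial $(T+\pi)^r(T-\pi)^s$. Forgetting $\F_0$ gives a morphism $\tau:\M\to\Mnaive$. It is an isomorphism on generic fibers, where $\F_0$ must be the $\pi$-eigenspace of $t$ on $\F_1$.

If $\pi=0$ in $R$, then $\ker t=t\Lambda_R$. This module contains $\F_0$ and carries the symmetric form $\{tv,tw\}=\langle v,tw\rangle$, as in \cite{Kr}. We define two closed subschemes of the special fiber of $\M$:
\begin{equation}\label{ZQ}
\calZ:\ t\F_1=0,\qquad\qquad \calQ:\ \{\F_0,\F_0\}=0.
\end{equation}
The first condition says that $\F_1=t\Lambda_R$. Thus $\calZ$ is the scheme-theoretic fiber of $\tau$ over the worst point $t\Lambda$, and it is the Grassmannian of $s$-planes $\F_0$ in $t\Lambda_{\mathbb F_p}$. The subscheme $\calQ$ will serve only to label components of the special fiber globally. Both subschemes are stable under the group scheme $\calG$ of automorphisms of $\Lambda$ that commute with $t$ and preserve $\langle\,,\rangle$ up to a unit.

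\section{Charts}\label{Charts}

By \eqref{isotropic}, the $\mathbb Z_p$-spans of the $e_i$ and of the $te_i$ are complementary Lagrangians in $\Lambda$. Let $e'_1,\dots,e'_n$ be the basis of the second one with $\langle e_i,e'_j\rangle=\delta_{ij}$, and put $f_i=e_i+e'_i$. Then
\[
\langle e_i,e_j\rangle=\langle f_i,f_j\rangle=0,\qquad \langle e_i,f_j\rangle=\delta_{ij},\qquad f_i\equiv e_i \bmod t\Lambda .
\]
For $J\subset\{1,\dots,n\}$, let $C_J$ be the Lagrangian spanned over $\mathbb Z_p$ by the $e_i$ with $i\in J$ and the $f_j$ with $j\notin J$. By the congruence, these $n$ vectors form an $O$-basis of $\Lambda$. Hence, for every $J$,
\begin{equation}\label{split}
\Lambda=C_J\oplus tC_J.
\end{equation}
Let $\U_J\subset\M$ be the open subscheme on which $\F_1$ is complementary to $C_J\otimes\mathcal O_{\M}$.

\begin{Lemma}\label{Cover}
The $\U_J$ cover $\M$.
\end{Lemma}

\begin{proof}
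Let $\F_1\subset\Lambda_\kappa$ be a Lagrangian over a field $\kappa$. Choose $J$ maximal such that $V={\rm span}_\kappa(e_i: i\in J)$ meets $\F_1$ trivially. Then $\F_1+V$ contains every $e_j$. A vector $v\in\F_1\cap (C_J)_\kappa$ is orthogonal to $\F_1$ and to $V$, hence to every $e_j$. So its $f_j$-coordinates vanish, and $v\in\F_1\cap V=0$.
\end{proof}

Let $\wti\U_J\to\U_J$ be the ${\rm GL}_s$-torsor of bases of $\F_0$, and put $\wti\U=\coprod_J\wti\U_J$. The morphism $\wti\U\to\M$ is smooth, and it is surjective by the lemma.

\begin{Proposition}\label{Chart}
There is a smooth morphism $(Z,N):\wti\U\to\calS_s$ such that the inverse images of $\calZ$ and $\calQ$ in $\wti\U$ are the closed subschemes $\{Z=0\}$ and $\{N=0\}$.
\end{Proposition}

\begin{proof}
Fix $J$ and write $C=C_J$. The form $(v,w)=\langle v,tw\rangle$ on $C$ is symmetric. It is perfect by \eqref{split}, since $C$ is Lagrangian. Identify $C$ with $\mathbb Z_p^n$, and let $B$ be the matrix of this form.

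We first describe the $R$-points of $\U_J$. By \eqref{split}, the maps $t\pm\pi$ are injective on $C_R$, and
\[
\Lambda_R=C_R\oplus(t-\pi)C_R=C_R\oplus(t+\pi)C_R .
\]
In particular $\ker(t-\pi)=(t+\pi)C_R$. So a complement $\F_1$ of $C_R$ and a summand $\F_0$ satisfying (2) can be written uniquely as
\[
\F_1=\{Av+(t-\pi)v\mid v\in C_R\},\qquad \F_0=(t+\pi)\mathcal E,
\]
where $A\in{\rm End}(C_R)$ and $\mathcal E\subset C_R$ is a direct summand of rank $s$. For $v,w\in C_R$ we have
\begin{align*}
\langle Av+(t-\pi)v,\ Aw+(t-\pi)w\rangle&=(Av,w)-(v,Aw),\\
(t+\pi)\bigl(Av+(t-\pi)v\bigr)&=(t+\pi)Av,\\
(t+\pi)v&=2\pi v+(t-\pi)v.
\end{align*}
Therefore conditions (1), (3) and (4) say, respectively, that
\begin{equation}\label{projector}
A\text{ is self-adjoint},\qquad A(C_R)\subset\mathcal E,\qquad A|_{\mathcal E}=2\pi .
\end{equation}

A point of $\wti\U_J$ includes a basis of $\mathcal E$. This is an $R$-point $Y$ of the scheme $\mathcal V$ of $n\times s$ matrices of rank $s$, which is open in $\mathbb A_O^{ns}$. Let $L$ be a left inverse of $Y$. The first two conditions in \eqref{projector} say that $P=AB^{-1}$ is symmetric and that $P=YLP$. They give $P=Y(LPL^\top)Y^\top$. So they hold if and only if
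\[
A=YZY^\top B
\]
for a symmetric $s\times s$ matrix $Z$, which is then unique. The third condition, $AY=2\pi Y$, becomes
\[
ZN=2\pi I_s,\qquad\text{where } N=Y^\top BY .
\]
Thus $\wti\U_J=\mathcal V\times_{\Sym_s}\calS_s$, the fiber product of the Gram map $Y\mapsto Y^\top BY$ and the projection $(Z,N)\mapsto N$.

The Gram map is a morphism of smooth $O$-schemes. Its differential
\[
\dot Y\longmapsto Y^\top B\dot Y+\dot Y^\top BY
\]
is surjective at every point, because a symmetric matrix $T$ is the image of $\frac12B^{-1}L^\top T$. Hence the Gram map is smooth, and so is its base change $\wti\U_J\to\calS_s$.

Finally, suppose that $\pi=0$ in $R$. Then $t\F_1=tA(C_R)$ vanishes if and only if $Z=0$, and $N$ is the matrix of $\{\,,\}$ on $\F_0$. Each of the equations $Z=0$ and $N=0$ already forces $\pi=0$, so they define the inverse images of $\calZ$ and $\calQ$.
\end{proof}

\begin{Remark}
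On the special fiber, $Z$ vanishes wherever $N$ is invertible. So the Grassmannian $\calZ$ contains the nonempty open subset of the special fiber of $\M$ on which $\F_0$ is nondegenerate for $\{\,,\}$. This recovers the fact that $\calZ$ is a smooth irreducible component of the special fiber.
\end{Remark}

\section{A blow-up}\label{BlowUp}

From now on $s=2$. Let $\calS^{\rm bl}$ be the blow-up of $\calS_2$ along $\{Z=0\}$.

\begin{Proposition}\label{Blow}
The scheme $\calS^{\rm bl}$ is covered by three open subschemes, each isomorphic to
\[
\Spec O[a,d,x,\beta]/(adx-2\pi)
\]
in such a way that the inverse images of $\{Z=0\}$ and $\{N=0\}$ are $\{a=0\}$ and $\{x=0\}$.
\end{Proposition}

\begin{proof}
Write
\[
Z=\begin{pmatrix}a&b\\ b&c\end{pmatrix},\qquad N=\begin{pmatrix}z&-y\\ -y&x\end{pmatrix}.
\]
The equation $ZN=2\pi I_2$ is equivalent to
\begin{equation}\label{four}
ay=bx,\qquad az=cx,\qquad bz=cy,\qquad az-by=2\pi .
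\end{equation}
The ideal $(a,b,c)$ is generated by $a$, $c$ and $a+2b+c$, so the charts of these three elements cover $\calS^{\rm bl}$. Each of them is the upper left entry of $g^\top Zg$ for some $g\in{\rm GL}_2(O)$. The automorphism
\[
(Z,N)\longmapsto\bigl(g^\top Zg,\ g^{-1}N(g^{-1})^\top\bigr)
\]
of $\calS_2$ preserves $\{Z=0\}$ and $\{N=0\}$. So it suffices to treat the chart of $a$.

The ring of this chart is obtained by adjoining variables $\beta,\gamma$ with $b=a\beta$ and $c=a\gamma$, and dividing by the $a$-power torsion \cite[Tag 0G8S]{St}. We may therefore cancel $a$ in the first two equations of \eqref{four}, which become $y=\beta x$ and $z=\gamma x$. The third equation then holds automatically, and the fourth reads
\[
a(\gamma-\beta^2)x=2\pi .
\]
Replacing the variable $\gamma$ by $d=\gamma-\beta^2$ gives the stated ring. No $a$-torsion remains, since $a$ is a prime element of $O[a,d,x,\beta]$ that does not divide $adx-2\pi$. In this ring $(a,b,c)=(a)$ and $(x,y,z)=(x)$.
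\end{proof}

\section{A resolution for the local model}\label{Resol}

Smoothness of irreducible components is not a local property for the smooth topology, so we keep track of globally defined divisors. Let $\mathcal X$ be an $O$-scheme of finite type with closed subschemes $D_1$ and $D_2$. Consider the following condition.
\begin{itemize}
\item[$(*)$] $\mathcal X$ is regular and flat over $O$. The subschemes $D_1,D_2$ are effective Cartier divisors, and the special fiber is $D_1+D_2+D_3$ for an effective Cartier divisor $D_3$. For $j=1,2,3$, the intersection of any $j$ of the $D_i$ is smooth over $\mathbb F_p$, and is empty or of pure codimension $j$ in $\mathcal X$.
\end{itemize}
Condition $(*)$ implies that $\mathcal X$ is semi-stable: the irreducible components of the special fiber are the connected components of the $D_i$. The ideal of $D_3$ is necessarily the ideal quotient $(\pi\mathcal O_{\mathcal X}:\mathcal I_{D_1}\mathcal I_{D_2})$, whose formation commutes with flat pullback. With $D_3$ defined in this way, each requirement in $(*)$ is local for the smooth topology. Hence $(*)$ is preserved by smooth pullback and descends along smooth surjections.

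\begin{proof}[Proof of Theorem \ref{MainLocal}]
By Proposition \ref{Blow}, $\calS^{\rm bl}$ satisfies $(*)$ for the inverse images of $\{Z=0\}$ and $\{N=0\}$. Indeed, each chart is the standard semi-stable scheme $adx=2\pi$, and $D_1,D_2,D_3$ are cut out on it by $a,x,d$.

Blowing up commutes with flat base change \cite[Tag 0805]{St}. So Proposition \ref{Chart} gives
\[
\wti\U\times_{\M}\Mbl\;\cong\;\wti\U\times_{\calS_2}\calS^{\rm bl},
\]
both sides being the blow-up of $\wti\U$ along $\{Z=0\}$. This scheme is smooth over $\calS^{\rm bl}$, and it is smooth and surjective over $\Mbl$. Therefore $\Mbl$ satisfies $(*)$ for the inverse images of $\calZ$ and $\calQ$.
\end{proof}

\section{Application to Shimura varieties}\label{Shimura}

\subsection{The moduli schemes}
We keep the notation of \S\ref{Notation}. Let $\A^{\rm naive}_\K$ be the base change to $O$ of the moduli scheme of \cite[Definition 6.9]{RZ} for the lattice chain $\{\pi^k\Lambda\}_{k\in\mathbb Z}$. Let $\mathscr H$ be the de Rham bundle of the universal abelian scheme. It carries the action $t$ of $\pi$, the alternating form given by the polarization, and the Hodge filtration $\mathscr F_1$. As in \cite[\S6]{Z}, conventions are chosen so that $t$ has characteristic polynomial $(T+\pi)^{n-2}(T-\pi)^2$ on $\mathscr F_1$. We use the following standard facts; see \cite[Theorem 3.16 and Chapter 6]{RZ} and \cite[Theorem 2.2 and \S3]{P}.
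\begin{itemize}
\item[(i)] $\A^{\rm naive}_\K$ is quasi-projective over $O$, with generic fiber ${\rm Sh}_\K(G,X)_F$.
\item[(ii)] The group scheme $\calG$ is smooth. The isomorphisms $\mathscr H\cong\Lambda\otimes\mathcal O$ that respect $t$, and respect the forms up to a unit, form a $\calG$-torsor $\wti\A^{\rm naive}_\K\to\A^{\rm naive}_\K$. Taking the image of $\mathscr F_1$ defines a smooth $\calG$-equivariant morphism $\wti\A^{\rm naive}_\K\to\Mnaive$.
\end{itemize}

The scheme $\A^{\rm spl}_\K$ over $\A^{\rm naive}_\K$ classifies the subbundles $\mathscr F_0\subset\mathscr F_1$ of rank $2$ with $(t-\pi)\mathscr F_0=0$ and $(t+\pi)\mathscr F_1\subset\mathscr F_0$. As for $\tau$, the forgetful morphism is an isomorphism on generic fibers. By the definitions,
\[
\wti\A^{\rm spl}_\K:=\wti\A^{\rm naive}_\K\times_{\A^{\rm naive}_\K}\A^{\rm spl}_\K=\wti\A^{\rm naive}_\K\times_{\Mnaive}\M .
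\]
By (ii), this scheme is a $\calG$-torsor over $\A^{\rm spl}_\K$, and its projection to $\M$ is smooth and $\calG$-equivariant.

Conditions \eqref{ZQ}, imposed on $(\mathscr F_0,\mathscr F_1)$, define closed subschemes $\calZ_\K$ and $\calQ_\K$ of the special fiber of $\A^{\rm spl}_\K$. Their inverse images in $\wti\A^{\rm spl}_\K$ agree with those of $\calZ$ and $\calQ$. By definition, $\A^{\rm bl}_\K$ is the blow-up of $\A^{\rm spl}_\K$ along $\calZ_\K$.

\subsection{The semi-stable model}
The following statement contains Theorem \ref{MainGlobal}. It is the precise form of the result in \cite[\S6]{Z}.

\begin{Theorem}
The $O$-scheme $\A^{\rm bl}_\K$ has generic fiber ${\rm Sh}_\K(G,X)_F$, and there is a diagram
\[
\A^{\rm bl}_\K\xleftarrow{\ \psi\ }\wti\A^{\rm bl}_\K\xrightarrow{\ q\ }\Mbl
\]
such that:
\begin{itemize}
\item[a)] $\psi$ is a $\calG$-torsor;
\item[b)] $q$ is smooth and $\calG$-equivariant;
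\item[c)] $\A^{\rm bl}_\K$ is semi-stable.
\end{itemize}
\end{Theorem}

\begin{proof}
The center $\calZ_\K$ lies in the special fiber, so the generic fiber is given by (i). Let $\wti\A^{\rm bl}_\K$ be the blow-up of $\wti\A^{\rm spl}_\K$ along the common inverse image of $\calZ_\K$ and $\calZ$. The action of $\calG$ lifts to this blow-up and to $\Mbl$, because $\calG$ is flat and the centers are $\calG$-stable. Flat base change gives
\[
\wti\A^{\rm spl}_\K\times_{\A^{\rm spl}_\K}\A^{\rm bl}_\K\;=\;\wti\A^{\rm bl}_\K\;=\;\wti\A^{\rm spl}_\K\times_{\M}\Mbl ,
\]
and the two projections $\psi$ and $q$ satisfy a) and b).

By \S\ref{Resol}, $\Mbl$ satisfies $(*)$ for the inverse images of $\calZ$ and $\calQ$. We pull back along $q$ and descend along the smooth surjection $\psi$. This shows that $\A^{\rm bl}_\K$ satisfies $(*)$ for the inverse images of $\calZ_\K$ and $\calQ_\K$, which proves c).
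\end{proof}

\end{document}
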